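\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Loop expansions for Lie superalgebras]{Stable reduction and loop expansions for Lie superalgebras at arbitrary roots of $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

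\begin{abstract}
We consider the quantum invariants of a knot which are colored by simple modules over a basic classical Lie superalgebra. We show that their Taylor expansions at any root of unity are interpolated by a single series whose coefficients are rational functions of the color. The denominators are explicit products of Alexander polynomials. We then show that these series glue to one element of a Habiro ring, which provides the lift for superalgebras proposed by Garoufalidis and Wheeler. The main tool is a stable reduction theorem for braided Hopf algebras, which replaces quantum Frobenius and needs no restriction on the root of unity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be one of the Lie superalgebras $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$, $F(4)$, $G(3)$, or $D(2,1;a)$ with $a$ rational. Let $K$ be a knot with symmetrized Alexander polynomial $\Delta_K$. The highest weight $\lambda$ of a finite-dimensional simple $\g$-module determines a polynomial $J_K(\lambda;q)$, normalized to be $1$ on the unknot. These invariants include the Links--Gould polynomial and its colored and higher rank relatives \cite{GP}.

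We ask how $J_K(\lambda;q)$ depends on $\lambda$ when $q$ is near a root of unity. For ordinary Lie algebras, this question has the following history.
\begin{enumerate}
\item[({\it i})] For $\mathfrak{sl}_2$ near $q=1$, there is a \emph{loop expansion}. This is a series in $q-1$ whose coefficients are rational in $q^\lambda$, with powers of $\Delta_K$ as denominators \cite{BG,Roz}.
\item[({\it ii})] Habiro conjectured that such an expansion exists at every root of unity \cite[Conjecture 7.4]{Hab}. Its leading term was found by Willetts \cite{Wil}. Garoufalidis and Wheeler proved the conjecture, and glued the expansions in a Habiro ring \cite{GW}.
\item[({\it iii})] Fang and Zhou obtained such expansions, and a Habiro lift, in type $A$ \cite{FZ}.
\end{enumerate}
Garoufalidis and Wheeler propose that their lift extends to simple Lie superalgebras, and leave this extension open \cite[Introduction]{GW}. In this text we formulate and prove it for each $\g$ listed above.

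\subsection{A uniform loop expansion}

Write $x^\nu$ for the monomials in the group ring $\Z[x^{\pm1}]$ of the root lattice. A color $\lambda$ specializes $x^\nu$ to $q^{-2(\lambda,\nu)}$. Let $\Phi_\infty$ be the set of non-isotropic positive roots $\alpha$ for which $\alpha/2$ is not a root. For a root of unity $\zeta$, take
\begin{equation}\label{eq:D}
D_\zeta=\prod_{\alpha\in\Phi_\infty}\Delta_K(x^{N_\alpha\alpha}),\qquad N_\alpha=\operatorname{ord}\big((-1)^{p(\alpha)}\zeta^{(\alpha,\alpha)}\big),
\end{equation}
where $p(\alpha)$ is the parity.

\begin{theoremA}[\ref{thm:loop}]
At any root of unity $\zeta$ there is a unique series
\[
J_{K,\zeta}\in\Z[\zeta][x^{\pm1},D_\zeta^{-1}][[q-\zeta]]
\]
which specializes to the Taylor expansion of $J_K(\lambda;q)$ at every color $\lambda$. Its leading term is $\Theta_{K,\zeta}/D_\zeta$, where $\Theta_{K,\zeta}$ is the knot polynomial of a finite-dimensional Nichols algebra. At $\zeta=1$ the leading term is
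\[
\prod_{\alpha>0\ \mathrm{odd}}\Delta_K(x^\alpha)\Big/\prod_{\alpha>0\ \mathrm{even}}\Delta_K(x^\alpha).
\]
\end{theoremA}

Let $\mathcal R_K$ be the localization of $\Z[x^{\pm1}]$ at all $\Delta_K(x^{m\alpha})$ with $m\geq1$ and $\alpha\in\Phi_\infty$.

\begin{theoremA}[\ref{thm:glue}]
The series $J_{K,\zeta}$ are the Taylor expansions of a unique element of $\varprojlim_f\mathcal R_K[q]/(f)$, where $f$ runs over products of cyclotomic polynomials.
\end{theoremA}

As one consequence, for $\mathfrak{gl}(2|1)$ the invariants at generic $q$ and the invariants at roots of unity determine each other. This is a duality of the kind suggested by Garoufalidis and Kashaev \cite[\S\,8]{GK}. See Section \ref{sect:example}.

\subsection{Stable reduction and quantum Frobenius}

The Alexander polynomials in \eqref{eq:D} come from a polynomial Hopf subalgebra in the quantum nilpotent algebra at $q=\zeta$. Such a subalgebra is usually supplied by quantum Frobenius, applied to a carefully chosen integral form. For superalgebras these forms are delicate, especially when $\zeta$ has small order.

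We avoid the issue by observing that traces do not depend on the integral form. So we may use any form at all, including forms which involve fractional powers of $q-\zeta$. With this freedom one can always obtain a very simple special fiber.

\begin{theoremA}[\ref{thm:stable}]
Let $H$ be the Nichols algebra of $\g$ over $\C((q-\zeta))$. After a ramified base change, $H$ has a Hopf lattice whose special fiber is the braided tensor product of a finite-dimensional Nichols algebra and a skew polynomial algebra on primitive generators.
\end{theoremA}

The proof of this theorem uses only the Hilbert series of $H$.

\subsection{Related works}

Our $R$-matrix is that of a braided Hopf algebra with an automorphism, as in \cite{GK}. The idea of expanding an $R$-matrix as a differential operator composed with the Burau representation is Rozansky's \cite{Roz}. The Frobenius factorization of the leading term appears for $\mathfrak{sl}_2$ in \cite{MW}. The rescaling in Lemma \ref{lem:blow} is a ramified form of one of Drinfeld's quantum duality functors \cite{Gav}, and passing to associated graded algebras and duals is familiar from \cite{AS}. We remove signs from the polynomial subalgebra with a bicharacter twist, as Negron does for quantum Frobenius \cite{Neg}.

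Explicit Frobenius constructions which apply to superalgebras are found in \cite{Ang,DL}. We do not use them. Conjectures for $\mathfrak{sl}(2|1)$ and torus knots at roots of unity appear in \cite{Sup}. At $\zeta=1$, and with rational coefficients, one expects Theorem \ref{thm:loop} to follow also from the rational Kontsevich integral \cite{GKr}. Our proofs do not require $\g$ to have an odd part, but the purely even case is not our subject.

\subsection{Structure of the paper}

Section \ref{sect:back} covers braided Hopf algebras and their braid traces. Section \ref{sect:stable} proves stable reduction, and Section \ref{sect:rat} uses it to show that the traces are rational. Superalgebras first appear in Section \ref{sect:super}, where we obtain the loop expansion. Section \ref{sect:glue} contains the gluing and an example.

\section{Hopf algebraic backgrounds}\label{sect:back}

\subsection{Conventions}

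Fix a lattice $\Lambda$ with basis $\alpha_1,\dots,\alpha_r$, and a bicharacter $\chi$ on $\Lambda$. We braid $\Lambda$-graded modules by $c(a\ot b)=\chi(|a|,|b|)\,b\ot a$. A \emph{Hopf algebra} is a connected $\Z_{\geq0}^r$-graded Hopf algebra for this braiding which is free of finite rank in each degree. The \emph{height} of $\sum n_i\alpha_i$ is $\sum n_i$.

We write $A^+$ for the augmentation ideal, $\Prim(A)$ for the primitives, and $\Ind(A)=A^+/(A^+)^2$. The graded dual $A^\ast$ is a Hopf algebra for the transpose of $\chi$, and duality exchanges $\Prim$ and $\Ind$. The Nichols algebra $\B(V)$ is the quotient of $T(V)$ by its largest coideal contained in $T^{\geq2}(V)$ \cite{HS}.

\subsection{Hilbert series}

In this subsection the base is $\C$, and $\chi$ takes values in the roots of unity. For nonzero $\gamma\in\Z_{\geq0}^r$ put $N_\gamma=\operatorname{ord}\chi(\gamma,\gamma)$ and
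\[
\pi_\gamma=\frac{1-z^{N_\gamma\gamma}}{1-z^\gamma}\ \text{ if }N_\gamma>1,\qquad \pi_\gamma=\frac1{1-z^\gamma}\ \text{ if }N_\gamma=1.
\]
Each $\pi_\gamma$ begins with $1+z^\gamma$. So, by induction on the height, the exponents in a product $\prod\pi_\gamma^{m_\gamma}$ of height at most $d$ determine, and are determined by, its terms of height at most $d$.

\begin{lemma}[{\cite{Kh}}]\label{lem:kh}
If $A$ is generated by primitives, then $\Hilb(A)=\prod\pi_\gamma^{m_\gamma}$ with all $m_\gamma\geq0$. The number of PBW generators of $A$ is at most $\sum m_\gamma$.
\end{lemma}

\begin{proof}
Kharchenko's theorem provides a basis of ordered monomials in homogeneous PBW generators. The exponent of a generator of degree $\gamma$ is either unrestricted or ranges over $0,\dots,N_\gamma-1$, with $N_\gamma>1$. So each generator contributes $\pi_\gamma$ or $\pi_\gamma\pi_{N_\gamma\gamma}$. If $A$ is not finitely generated, apply this to the subalgebras generated in bounded height.
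\end{proof}

\begin{lemma}[{\cite{Hec}}]\label{lem:hec}
Suppose $\Hilb\B(V)=\prod_{\gamma\in\Sigma}\pi_\gamma$ for a finite multiset $\Sigma$. Write $V=W\oplus V'$, where $W$ is the sum of the components of degrees $\gamma$ with $N_\gamma=1$.
\begin{enumerate}
\item The double braiding between $W$ and $V$ is trivial. Hence $\B(V)=\B(W)\ot\B(V')$, and $\B(W)$ is a skew polynomial algebra.
\item $\B(V')$ is finite-dimensional.
\item The degrees of a homogeneous basis of $W$ are the $\gamma\in\Sigma$ with $N_\gamma=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kh}, $V$ is finite-dimensional and $\B(V)$ has a finite root system. Suppose a generator $v_i$ has self-braiding $1$ and nontrivial double braiding with $v_j$. Then all $(\ad v_i)^m(v_j)$ are nonzero, which produces infinitely many roots. This proves (1).

In a finite root system, each root $\beta$ becomes simple after a sequence of Weyl groupoid reflections. Its root vector has finite exponent range unless its self-braiding is $1$ \cite{Hec,HS}. In the latter case $\beta$ is an isolated vertex of the reflected Dynkin diagram, by the argument for (1). Reflections preserve an isolated vertex up to sign, so $\beta$ was a vertex with label $1$ to begin with. There are no such vertices in $V'$, which proves (2). Statement (3) follows from uniqueness of the exponents.
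\end{proof}

\subsection{Braid traces}

Let $A$ be a Hopf algebra, and adjoin invertible variables $x=(x_1,\dots,x_r)$ to the base. The map $\varphi(a)=x^{|a|}a$ is a Hopf automorphism. Following \cite[\S\,3]{GK}, define
\begin{align}
a\triangleright b&=\sum\chi(|a_2|,|b|)\,a_1\,b\,S\varphi(a_2),\notag\\
R(a\ot b)&=\sum\chi(|a_2|,|b|)\,(a_1\triangleright b)\ot\varphi(a_2).\label{eq:R}
\end{align}
Both maps are composites of tensor products of $m$, $\Delta$, $S$, $c$ and $\varphi$. We have $R=(1\ot\varphi)\,c\,U$, where $U-1$ lowers the degree of the first factor. So $R$ is invertible.

Fix a braid word $\beta$ on $n$ strands, of writhe $w$, whose closure is the knot $K$. The integer $\eta=w-n+1$ is even. Let $\beta$ act on $A^{\ot n}$ via $R$, and let
\[
\beta'_A:A^{\ot(n-1)}\to A^{\ot(n-1)},\qquad \beta'_A(a)=(\epsilon\ot\mathrm{id})\,\beta(1\ot a).
\]

\begin{definition}
The \emph{braid trace} for $A$ is the power series
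\[
F_A(x;z)=\sum_\nu z^\nu\tr\big(\beta'_A\text{ in degree }\nu\big).
\]
\end{definition}

The series $F_A$ is compatible with base change. It is also unchanged if we twist $A$ by a bicharacter $\psi$, which multiplies $\chi(\nu,\nu')$ by $\psi(\nu,\nu')/\psi(\nu',\nu)$. Indeed, twisting conjugates all structure maps by the diagonal operators $\prod_{i<j}\psi(|a_i|,|a_j|)$.

On a primitive element $y$ of degree $\gamma$, and with $t=x^\gamma$, we have
\begin{equation}\label{eq:burau}
R(y\ot1)=(1-t)\,y\ot1+t\,(1\ot y),\qquad R(1\ot y)=y\ot1.
\end{equation}
This is the unreduced Burau representation. Let $B'(t)$ be the Burau matrix of $\beta$ with its first row and column deleted. Burau's formula \cite[Ch.\,3]{KT} gives
\begin{equation}\label{eq:alex}
\det\big(1-B'(t)\big)=t^{\eta/2}\Delta_K(t).
\end{equation}
Since $\beta$ permutes its strands cyclically, $B'(1)$ is nilpotent.

\section{Stable reduction}\label{sect:stable}

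\subsection{The main result}

Suppose $\chi$ takes values in $\C[[h]]^\times$, and that its reduction $\chi_0$ takes values in the roots of unity. We define $N_\gamma$ and $\pi_\gamma$ using $\chi_0$. Let $\mu$ be the character of $\Lambda$ with $\mu(\alpha_i)=\chi(\alpha_i,\alpha_i)^{-1}$, and let $\mu_0$ be its reduction.

Let $H$ be a Hopf algebra over $\C((h))$. A \emph{lattice} for $H$ is a Hopf algebra $A$ over some $\C[[s]]$, with $h$ a positive power of $s$, together with an identification $A[s^{-1}]=H\ot\C((s))$. Its special fiber is $A_0=A/sA$.

\begin{theorem}\label{thm:stable}
Suppose $H$ is generated by nonzero elements $\theta_i$ of degrees $\alpha_i$, and that $\Hilb(H)=\prod_{\gamma\in\Sigma}\pi_\gamma$ for a finite multiset $\Sigma$. Let $\Gamma=\{\gamma\in\Sigma:N_\gamma=1\}$. Then $H$ has a lattice $A$ whose special fiber is a Nichols algebra
\[
A_0=\B(W)\ot\B,
\]
where $\B$ is a finite-dimensional Nichols algebra and $W$ has a basis with degrees $\Gamma$. Furthermore, for $\gamma\in\Gamma$ and $\nu\in\Lambda$,
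\begin{equation}\label{eq:central}
\chi_0(\gamma,\nu)\chi_0(\nu,\gamma)=1\qquad\text{and}\qquad\mu_0(\gamma)=1.
\end{equation}
\end{theorem}

\subsection{Rescaling a lattice}

Let $\gr A_0$ be the associated graded Hopf algebra for the filtration by powers of $A_0^+$. The following lemma applies to any $H$.

\begin{lemma}\label{lem:blow}
Let $A$ be a lattice over $\C[[s]]$, and let $d\geq1$. Put $s=\tilde s^{\,d}$ and
\[
A'=\sum_{k\geq0}\tilde s^{-k}\,\C[[\tilde s]]\cdot(A^+)^k.
\]
Then $A'$ is a lattice, and $A'_0$ is generated by primitives. In heights at most $d$, there is an isomorphism $A'_0\cong\gr A_0$ which respects products and coproducts.
\end{lemma}

\begin{proof}
The sum is finite in each degree, and $A'$ is generated by $\tilde s^{-1}A^+$. For $a\in A^+$, the element $\Delta(a)-a\ot1-1\ot a$ lies in $A^+\ot A^+$. Hence $\tilde s^{-1}a$ has coproduct in $A'\ot A'$ and is primitive modulo $\tilde s$. This proves the first two claims.

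Fix a nonzero degree of height at most $d$. In this degree choose a basis of $A$, consisting of elements $b\in(A^+)^{k(b)}$ with $k(b)\geq1$, whose symbols form a basis of $\gr A_0$. An element $a\in(A^+)^k$ of this degree can be written as
\[
a=\sum_{k(b)\geq k}c_b\,b+s\,a',\qquad a'\in A,
\]
and we may assume $k\leq d$. Then $\tilde s^{-k}s\,a'$ lies in $\tilde s$ times the span of the elements $\tilde s^{-k(b)}b$. So these elements form a basis of $A'$ in the given degree. Moreover, sending the class of $\tilde s^{-k}a$ to the class of $a$ in $\gr^kA_0$ is a well-defined isomorphism. It respects the operations since the filtration is a Hopf filtration.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

The $\theta_i$ are primitive for degree reasons, and they generate a lattice over $\C[[h]]$. So lattices exist. Fix $d$ which bounds the heights of the elements of $\Sigma$.

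\emph{Step I, an extremal lattice.} Choose a lattice $A$, over any $\C[[s]]$, which maximizes
\[
\sum_{\operatorname{ht}(\gamma)\leq d}\big(\dim\Prim(A_0)_\gamma+\dim\Ind(A_0)_\gamma\big).
\]
This is possible since the sum is bounded in terms of $\Hilb(H)$.

Passing to $\gr A_0$ preserves $\dim\Ind$ in each degree. It cannot decrease $\dim\Prim$, since the symbol of a primitive is primitive. So the lattice $A'$ of Lemma \ref{lem:blow} is again maximal, and it has the same dimensions as $A$ in heights at most $d$. As $A'_0$ is generated by primitives, we find
\[
\dim\Prim(A_0)_\gamma\geq\dim\Ind(A_0)_\gamma\qquad\text{for }\operatorname{ht}(\gamma)\leq d.
\]
The dual $A^\ast$ is a maximal lattice for $H^\ast$. Applying the same argument to it gives the opposite inequality.

Now replace $A$ by $A'$. Then $A_0$ is generated by primitives, and the surjection $\Prim(A_0)\to\Ind(A_0)$ is bijective in heights at most $d$.

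\emph{Step II, the special fiber is Nichols.} Choose a graded subspace $V\subseteq\Prim(A_0)$ which maps isomorphically onto $\Ind(A_0)$. The kernel of $T(V)\to A_0$ is a Hopf ideal in $T^{\geq2}(V)$, so we have a surjection $A_0\to\B(V)$. An element of minimal height in its kernel is primitive and lies in $(A_0^+)^2$. Hence the surjection is bijective in heights at most $d$.

By Lemma \ref{lem:kh}, $\Hilb\B(V)$ is a product of series $\pi_\gamma$. Its factors of height at most $d$ are exactly those indexed by $\Sigma$. So $\Hilb\B(V)$ is the product of $\Hilb(A_0)$ with a series which has constant term $1$ and nonnegative coefficients. A surjection $A_0\to\B(V)$ must therefore be an isomorphism.

Lemma \ref{lem:hec} now gives the decomposition of $A_0$. It also gives the first identity in \eqref{eq:central}, since each $\alpha_i$ is a degree in $V$.

\emph{Step III, the character $\mu$.} In $H$ we have $S^2(\theta_i)=\theta_i$ and
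\[
S^2(ab)=\chi(|a|,|b|)\chi(|b|,|a|)\,S^2(a)S^2(b).
\]
Hence $S^2$ acts in degree $\nu$ by the scalar $\chi(\nu,\nu)\mu(\nu)$. The same holds in $A_0$. Since $S^2$ fixes $W$, we find $\mu_0(\gamma)=\chi_0(\gamma,\gamma)^{-1}=1$ for $\gamma\in\Gamma$. \qed

\section{Rationality of braid traces}\label{sect:rat}

\subsection{The main result}

We keep the hypotheses and notation of Theorem \ref{thm:stable}, and take
\begin{equation}\label{eq:delta}
\delta(x;z)=\prod_{\gamma\in\Gamma}\det\big(1-z^\gamma B'(x^\gamma)\big)\ \in\Z[x^{\pm1}][z].
\end{equation}
The lattice generated by the $\theta_i$ shows that $F_H=\sum_{k\geq0}F_kh^k$, with $F_k\in\C[x^{\pm1}][[z]]$.

\begin{theorem}\label{thm:rat}
For each $k$ there is an $N$ for which $\delta^NF_k$ is a polynomial in $z$. Furthermore $F_0=F_\B/\delta$.
\end{theorem}

We compute $F_H$ using the lattice $A$ of Theorem \ref{thm:stable}. We extend scalars to $\kk[[s]]$, where $\kk=\C(x)$.

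Let $\Lambda_\Gamma$ be the span of $\Gamma$. By \eqref{eq:central}, $\chi_0$ is alternating on $\Lambda_\Gamma$. So on $\Lambda_\Gamma$ we may write $\chi_0(\nu,\nu')=\psi(\nu',\nu)/\psi(\nu,\nu')$ for a bicharacter $\psi$, and $\psi$ extends to $\Lambda$ since $\C^\times$ is divisible. After twisting by $\psi$, we may assume that
\begin{equation}\label{eq:triv}
\chi_0(\Lambda_\Gamma,\Lambda_\Gamma)=1.
\end{equation}
Then $\B(W)$ is an ordinary polynomial ring $\kk[y_1,\dots,y_g]$, on homogeneous primitive generators.

Give $A^{\ot l}$ its braided algebra structure. Its special fiber contains the polynomial ring $P_l=\B(W)^{\ot l}$. By \eqref{eq:central}, for homogeneous $f\in P_l$ and $b\in A_0^{\ot l}$ we have
\begin{equation}\label{eq:comm}
fb=\chi_0(|f|,|b|)\,bf.
\end{equation}

\subsection{Tame maps}

Let $\sigma:P\to P'$ be a map of polynomial rings over $\kk$ which sends variables to linear forms. Let $T$ be a $\kk[[s]]$-linear map from a free $\kk[[s]]\ot P$-module to a free $\kk[[s]]\ot P'$-module. For a linear form $y\in P$ put
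\[
\ad_y(T)=T\circ y-\sigma(y)\circ T.
\]
The operators $\ad_y$ commute with one another.

\begin{definition}
The map $T$ is \emph{$k$-tame over $\sigma$} if, for some $N$, any product of $N$ operators $\ad_y$ sends $T$ to a map divisible by $s^k$. It is \emph{tame} if it is $k$-tame for all $k$.
\end{definition}

Differential operators are tame over the identity. If every $\ad_y(T)$ is $k$-tame, then so is $T$. Also, $sT$ is $(k+1)$-tame if and only if $T$ is $k$-tame. Finally, the formula
\[
\ad_y(T'T)=T'\ad_y(T)+\ad_{\sigma(y)}(T')\,T
\]
shows that a composite of $k$-tame maps is $k$-tame, over the composite of the ring maps.

\subsection{Word maps}

Call a homogeneous $u\in A^{\ot l}$ \emph{linear} if $|u|\in\Gamma$ and its reduction $\bar u$ is a linear form in $P_l$. Given linear elements $u_1,\dots,u_j$ and homogeneous elements $b_0,\dots,b_j$, we define the \emph{word map} $\omega:\kk[[s]][t_1,\dots,t_j]\to A^{\ot l}$ by
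\[
\omega(t^m)=\kappa^m\,b_0u_1^{m_1}b_1\cdots u_j^{m_j}b_j,\qquad
\kappa_i=\chi_0\big(|u_i|,\,|b_0|+\dots+|b_{i-1}|\big).
\]
By \eqref{eq:comm}, $\omega(t^m)$ reduces to $\bar u^m\,\bar b_0\cdots\bar b_j$. By \eqref{eq:triv}, the $\kappa_i$ depend only on the degrees $|b_i|$ modulo $\Lambda_\Gamma$.

Choose homogeneous lifts $\tilde y_i\in A$ of the $y_i$. Also choose homogeneous lifts $e\in A$ of a basis of $\B$, including $1$. The ordered monomials $\tilde y^me$ form a basis of $A$. So, for each tuple $(e_1,\dots,e_l)$, the products
\[
\tilde y^{m(1)}e_1\ot\cdots\ot\tilde y^{m(l)}e_l
\]
define a word map $\kk[[s]]\ot P_l\to A^{\ot l}$, which we call a \emph{basis map}. Together the basis maps make $A^{\ot l}$ a free module of finite rank over $\kk[[s]]\ot P_l$. Modulo $s$, this module structure is left multiplication.

\begin{lemma}\label{lem:word}
Every word map is tame over $t_i\mapsto\bar u_i$.
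\end{lemma}

\begin{proof}
Word maps are $1$-tame by the description of their reductions. Suppose that all word maps into $A^{\ot l}$ are $k$-tame. In $\omega(t_it^m)$ we move one factor $u_i$ to the far left, using the identities
\[
bu_i=\chi_0(|u_i|,|b|)^{-1}u_ib+sb',\qquad
u_v^mu_i=\sum_{a\geq0}\binom ma s^a\,b_{(a)}\,u_v^{m-a}.
\]
Here $b'$ has degree $|b|+|u_i|$, and $s^ab_{(a)}$ is the $a$-fold commutator of $u_v$ with $u_i$. This commutator is divisible by $s^a$ since, by \eqref{eq:triv} and \eqref{eq:comm}, $\bar u_v$ commutes with everything of degree in $\Lambda_\Gamma$.

Let $L_u$ denote left multiplication by $u$. The scalars picked up by the main term cancel $\kappa_i$, and we obtain
\begin{equation}\label{eq:move}
\omega\circ t_i=L_{u_i}\circ\omega+sT.
\end{equation}
Modulo any power of $s$, the map $T$ is a finite combination of maps $\omega'\circ\partial_v^a$, where $\omega'$ is a word map with the same elements $u_1,\dots,u_j$. So $T$ is $k$-tame.

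Apply \eqref{eq:move} first to the basis maps. For a lifted variable $\tilde y$, it shows that $L_{\tilde y}-y$ is $s$ times a $k$-tame endomorphism of $A^{\ot l}$. A general linear element $u$ is a combination of lifted variables plus $sb$, with $|b|\in\Lambda_\Gamma$. The composite of $L_b$ with a basis map is a word map, so $L_b$ is $k$-tame. Hence $L_u-\bar u=sT_u$, with $T_u$ a $k$-tame endomorphism.

Returning to \eqref{eq:move}, we find $\ad_{t_i}(\omega)=s(T_{u_i}\omega+T)$. This map is $(k+1)$-tame for each $i$, and so $\omega$ is $(k+1)$-tame.
\end{proof}

\begin{lemma}\label{lem:tame}
The operator $\beta'_A$ is tame over the endomorphism $\sigma$ of $P_{n-1}$ which acts on the $n-1$ copies of $y_i$ by the matrix $B'(x^{|y_i|})$. Its reduction modulo $s$ is $\sigma$-semilinear.
\end{lemma}

\begin{proof}
We first show that each structure map of $A$ is tame over the corresponding structure map of $\B(W)$, and is semilinear modulo $s$.

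The unit, the counit and $\varphi$ are semilinear already. Composing $m$ or $\Delta$ with a basis map gives a word map, so Lemma \ref{lem:word} applies to them.

The bicharacter $\chi/\chi_0$ takes values in $1+s\kk[[s]]$. Modulo $s^k$, its values on the degrees of basis monomials are therefore polynomials in the exponents. A diagonal operator with such eigenvalues is a differential operator modulo each $s^k$, and hence is tame. Now $c$ is the composite of such an operator with the braiding defined by $\chi_0$, and the latter is semilinear by \eqref{eq:central}. Similarly, $S(\tilde y^me)$ is a scalar multiple of
\[
S(e)\,S(\tilde y_g)^{m_g}\cdots S(\tilde y_1)^{m_1}.
\]
The scalar is a product of values of $\chi$, and it reduces to $\chi_0(|y^m|,|e|)$. So on each summand $S$ is the composite of a tame diagonal operator with a word map.

On $A^{\ot l}\ot A^{\ot l'}$, a variable $y$ from the second factor acts with the additional scalar $\chi_0(|y|,\nu)$, where $\nu$ is the degree of the first factor. These scalars commute with any map whose degree lies in $\Lambda_\Gamma$. Hence tensor products of degree preserving tame maps are tame.

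It follows that $R$ is tame, over the automorphism of $P_2$ given by \eqref{eq:burau}. Let $R_0$ be its reduction, extended $\kk[[s]]$-linearly via our bases. Then $R_0$ is semilinear and invertible, and $R_0^{-1}R=1-sT$ with $T$ tame. The geometric series shows that $R^{-1}$ is tame as well. We conclude by composing these maps with the unit and counit.
\end{proof}

\subsection{Traces of tame maps}

Take $P=P_{n-1}$ and $\sigma$ as in Lemma \ref{lem:tame}. For a degree preserving $\kk$-linear map $T:P\to P$, let $\tau(T)=\sum_\nu z^\nu\tr(T|P_\nu)$. We have $\tau(\sigma)=1/\delta$.

\begin{lemma}\label{lem:trace}
If every product of $N$ operators $\ad_y$ kills $T$, then $\delta^N\tau(T)\in\kk[z]$.
\end{lemma}

\begin{proof}
We induct on $N$, the case $N=0$ being trivial. Since $\ad_{y_i}(\sigma\circ\partial^b)=b_i\,\sigma\circ\partial^b/\partial_i$, we can subtract off top order terms successively to write
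\[
T=\sum_{|b|<N}f_b\,\sigma\circ\partial^b,
\]
where $f_b\in P$ has the same degree as $y^b$. For $b\neq0$, the polynomial $f_b$ has no constant term. So $T$ is a scalar multiple of $\sigma$ plus a sum of operators $yT'$. Here $y$ is a variable of some degree $\gamma$, while $T'$ has degree $-\gamma$ and is killed by $N$ operators $\ad$.

Cyclicity of the trace gives $\tau(yT')=z^\gamma\tau(T'y)$, and so
\[
\tau(yT')-z^\gamma\tau(\sigma(y)T')=z^\gamma\tau(\ad_yT').
\]
Fix $T'$, and let $y$ run over the $n-1$ copies of one generator. This is a linear system for the series $\tau(yT')$, with determinant $\det(1-z^\gamma B'(x^\gamma))$. By induction its right hand sides lie in $\delta^{1-N}\kk[z]$. Cramer's rule completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
Write $\beta'_A$ as a finite matrix with respect to the basis maps, with diagonal entries $T_e$. Then $F_H=\sum_ez^{|e|}\tau(T_e)$. By Lemma \ref{lem:tame}, the coefficient of each power of $s$ in $T_e$ satisfies the hypothesis of Lemma \ref{lem:trace} for some $N$. This proves the first claim.

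Modulo $s$, the operator $\beta'_A$ is $\sigma$-semilinear. So it preserves the filtration by powers of the augmentation ideal of $P$. The associated graded module is $P\ot\B^{\ot(n-1)}$, and the induced operator is $\sigma\ot\beta'_\B$. Hence $F_0=F_\B/\delta$.
\end{proof}

\section{Loop expansions for Lie superalgebras}\label{sect:super}

\subsection{Data for a superalgebra}

Let $\g$ be as in the introduction, with simple roots $\alpha_i$ and root lattice $\Lambda$. Scale the invariant form so that it is integral on $\Lambda$, and take
\[
\chi(\nu,\nu')=(-1)^{p(\nu)p(\nu')}q^{(\nu,\nu')}.
\]
Let $2\rho$ be the sum of the even positive roots minus the sum of the odd ones. Since $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$, we have $\mu(\nu)=(-1)^{p(\nu)}q^{-2(\rho,\nu)}$.

Let $H$ be the Nichols algebra over $\Q(q)$ on generators $\theta_i$ of degrees $\alpha_i$. It is the negative part of $U_q(\g)$, with degree $\nu$ corresponding to weight $-\nu$. The PBW theorem \cite{Ya,AA} gives
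\[
\Hilb(H)=\frac{\prod_{\alpha>0\ \mathrm{odd}}(1+z^\alpha)}{\prod_{\alpha>0\ \mathrm{even}}(1-z^\alpha)}
=\prod_{\alpha>0\ \mathrm{isotropic}}(1+z^\alpha)\prod_{\alpha\in\Phi_\infty}\frac1{1-z^\alpha}.
\]

Fix a root of unity $\zeta$ and put $h=q-\zeta$. For isotropic $\alpha$ we have $1+z^\alpha=\pi_\alpha$. For $\alpha\in\Phi_\infty$, the series $(1-z^\alpha)^{-1}$ is $\pi_\alpha$ if $N_\alpha=1$, and is $\pi_\alpha\pi_{N_\alpha\alpha}$ otherwise. So Theorems \ref{thm:stable} and \ref{thm:rat} apply, with
\[
\Gamma=\{N_\alpha\alpha:\alpha\in\Phi_\infty\}.
\]
We write $\B_\zeta$ and $\delta_\zeta$ for the resulting $\B$ and $\delta$, and put $2\rho_\zeta=\sum_{\gamma\in\Gamma}\gamma$.

We also note that
\begin{equation}\label{eq:int}
F_H\in\Z[q^{\pm1},x^{\pm1}][[z]].
\end{equation}
Indeed, $\beta'_H$ preserves the $\Z[q^{\pm1},x^{\pm1}]$-span of the tensors of monomials in the $\theta_i$. This span is finitely generated in each degree, and the coefficient ring is integrally closed.

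\subsection{Colored invariants}

A \emph{color} is the highest weight $\lambda$ of a finite-dimensional simple $\g$-module with $2(\lambda,\Lambda)\subseteq\Z$. The corresponding simple $U_q(\g)$-module $L$ is also finite-dimensional \cite{Ge,AYY}. We let $J_K(\lambda;q)$ be the scalar by which the $0$-framed $(1,1)$-tangle for $K$ acts on $L$. We write $q^{-2\lambda}$ for the specialization $x^\nu\mapsto q^{-2(\lambda,\nu)}$.

The colors are closed under addition, and by Kac's classification \cite{Kac} the functionals $(\lambda,-)$ are Zariski dense in $\operatorname{Hom}(\Lambda,\C)$. Since $\lambda$ is integral for the even part of $\g$, each $q^{-2(\lambda,\alpha)}$ with $\alpha\in\Phi_\infty$ is a power of $\chi(\alpha,\alpha)$. Hence
\begin{equation}\label{eq:one}
\zeta^{-2(\lambda,\gamma)}=1\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

\begin{lemma}\label{lem:color}
At $x=q^{-2\lambda}$, the series $F_H(x;z)$ is a polynomial in $z$, and
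\[
J_K(\lambda;q)=x^{\eta\rho}F_H(x;\mu).
\]
\end{lemma}

\begin{proof}
We use the standard identification of $U_q(\g)$-modules in category $\mathcal O$ with Yetter--Drinfeld modules over $H$, under which the $R$-matrix gives the Yetter--Drinfeld braiding \cite{HS,Ya}. The space $H$, with action $\triangleright$ and coaction $\Delta$, is such a module when $1$ is given weight $\lambda$. Every nonzero subcomodule contains $1$, so the submodule $H\triangleright1$ is the simple module $L$.

The braiding on $H\ot H$ is given by the formula \eqref{eq:R}, with $\varphi(a_2)$ replaced by
\[
q^{(\lambda,\lambda)-(\lambda,|a_2|+|b|)}a_2.
\]
Conjugating by the diagonal operator $\prod_jq^{-j(\lambda,|a_j|)}$ turns it into $q^{(\lambda,\lambda)}R$.

We have $R(L\ot H)=H\ot L$ and $R(H\ot L)=L\ot H$. Extend a homogeneous basis of $L$ to one of $H$, and consider a basis tensor $1\ot a_2\ot\cdots\ot a_n$. Its diagonal matrix entry for $\beta$ vanishes unless the set of positions occupied by elements of $L$ is stable under the permutation of $\beta$. This set contains the first position, and the permutation is an $n$-cycle. So only tensors in $L^{\ot n}$ contribute to $F_H$, which is therefore a polynomial in $z$.

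The pivotal element for the closed strands, including the sign of the supertrace, acts in degree $\nu$ of $L$ by $q^{2(\rho,\lambda)}\mu(\nu)$. The twist on $L$ is $q^{(\lambda,\lambda+2\rho)}$. So the braid formula for $J_K(\lambda;q)$ is $q^{2(\rho,\lambda)(n-1-w)}F_H(x;\mu)$, as claimed.
\end{proof}

\subsection{The loop expansion}

Define the Laurent polynomial
\[
\Theta_{K,\zeta}=x^{\eta(\rho-\rho_\zeta)}F_{\B_\zeta}(x;\mu_0).
\]

\begin{theorem}\label{thm:loop}
There is a unique $J_{K,\zeta}\in\Z[\zeta][x^{\pm1},D_\zeta^{-1}][[q-\zeta]]$ such that, for every color $\lambda$,
\[
J_{K,\zeta}|_{x=q^{-2\lambda}}=J_K(\lambda;q)\quad\text{in }\Z[\zeta][[q-\zeta]].
\]
In particular $J_{K,\zeta}$ is a knot invariant. Its leading term is $\Theta_{K,\zeta}/D_\zeta$. At $\zeta=1$ we have
\[
\Theta_{K,1}=\prod_{\alpha>0\ \mathrm{odd}}\Delta_K(x^\alpha),\qquad D_1=\prod_{\alpha>0\ \mathrm{even}}\Delta_K(x^\alpha).
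\]
\end{theorem}

The specialization makes sense because $D_\zeta$ specializes to $1$ modulo $h$, by \eqref{eq:one}.

\begin{proof}
\emph{Existence.} Fix $k$. By Theorem \ref{thm:rat} and \eqref{eq:int}, there is an $N$ with
\begin{equation}\label{eq:G}
\delta_\zeta^NF_H\equiv G\pmod{h^k},
\end{equation}
where $G$ is a polynomial in $z$ over $\Z[\zeta][x^{\pm1},h]/(h^k)$. By \eqref{eq:central} and \eqref{eq:alex},
\[
\delta_\zeta(x;\mu)\equiv x^{\eta\rho_\zeta}D_\zeta\pmod h.
\]
So we may define
\[
J_{K,\zeta}=x^{\eta\rho}\,G(x;\mu)\,\delta_\zeta(x;\mu)^{-N}\pmod{h^k}.
\]
This does not depend on $N$, and it is compatible as $k$ varies. The leading term is $\Theta_{K,\zeta}/D_\zeta$, by Theorem \ref{thm:rat}.

At $x=q^{-2\lambda}$, Lemma \ref{lem:color} shows that \eqref{eq:G} is an identity of polynomials in $z$. Evaluating it at $z=\mu$ gives the required specialization.

\emph{Uniqueness.} Suppose a series $E$ vanishes at all colors. Put $q=\zeta e^\hbar$ and write $E=\sum_kE_k(x)\hbar^k$. Each $E_k$ is regular at $x=1$, so we may expand $E_k(e^u)=\sum_jE_{k,j}(u)$ into homogeneous polynomials.

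Let $\lambda$ be the product of $\operatorname{ord}(\zeta)$ with a color. Then $q^{-2\lambda}=e^{-2\hbar\lambda}$, and so
\[
\sum_{k+j=M}E_{k,j}(-2\lambda)=0\qquad\text{for every }M.
\]
Such $\lambda$ are Zariski dense, and the summands have distinct degrees. Hence all $E_{k,j}$ vanish.

\emph{The case $\zeta=1$.} Here $\Gamma$ is the set of even positive roots, and $\chi_0$ is the symmetry on super vector spaces. So $\B_1$ is an exterior algebra, and its Hilbert series shows that it has one generator for each odd positive root. On it $R$ acts by the algebra automorphism determined by \eqref{eq:burau}. Hence
\[
F_{\B_1}=\prod_{\alpha>0\ \mathrm{odd}}\det\big(1+z^\alpha B'(x^\alpha)\big).
\]
Since $\mu_0(\alpha)=-1$ for odd $\alpha$, the formula for $\Theta_{K,1}$ follows from \eqref{eq:alex}.
\end{proof}

\begin{remark}\label{rem:typical}
In type I, typical modules come in families with a continuous parameter $t$ \cite{GP}. The specialization $q^{-2\lambda}$ then takes values in monomials in $q$ and $t$, and \eqref{eq:one} still holds. Lemma \ref{lem:color} and the specialization formula apply to these families without change.
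\end{remark}

\begin{corollary}\label{cor:dual}
The polynomials $J_K(\lambda;q)$ determine all of the ratios $\Theta_{K,\zeta}/D_\zeta$. Conversely, the polynomials $\Theta_{K,\zeta}$ for any infinite set of roots of unity determine all $J_K(\lambda;q)$.
\end{corollary}

\begin{proof}
The first claim follows from uniqueness. For the second, \eqref{eq:one} gives $J_K(\lambda;\zeta)=\Theta_{K,\zeta}(\zeta^{-2\lambda})$, and a Laurent polynomial is determined by infinitely many values.
\end{proof}

\begin{remark}
The number of ramified base changes in Theorem \ref{thm:stable} is not controlled. For this reason we do not obtain sharp exponents for $D_\zeta$, such as Rozansky's $2k+1$ for $\mathfrak{sl}_2$.
\end{remark}

\section{The Habiro lift}\label{sect:glue}

\subsection{Gluing the expansions}

\begin{theorem}\label{thm:glue}
There is a unique element of $\varprojlim_f\mathcal R_K[q]/(f)$ whose Taylor expansion at each root of unity $\zeta$ is $J_{K,\zeta}$.
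\end{theorem}

\begin{proof}
Let $f$ be a product of cyclotomic polynomials. The ring $Z_f=\Z[q]/(f)$ is free of finite rank over $\Z$, and $q$ is invertible in it. We have
\[
Z_f\ot\C=\prod_\zeta\C[q]/(q-\zeta)^{k_\zeta},
\]
where $k_\zeta$ is the multiplicity of $\zeta$ as a root of $f$. So an element of $Z_f\ot\Q(x)$ is determined by its truncated expansions. It suffices to find $j\in Z_f\ot\mathcal R_K$ whose truncated expansions are those of the $J_{K,\zeta}$.

Let $\delta_f$ be a large power of the product of the $\delta_\zeta$ over the roots of $f$. By \eqref{eq:int} and Theorem \ref{thm:rat}, $\delta_fF_H$ is a polynomial in $z$ over $Z_f[x^{\pm1}]$. Let $G$ be its value at $z=\mu$, multiplied by $x^{\eta\rho}$. Let $d=\delta_f(x;\mu)\in Z_f[x^{\pm1}]$.

Since $B'(1)$ is nilpotent, $d$ takes the value $1$ at $x=1$. In particular $d$ is invertible in $Z_f\ot\Q(x)$. The element $j=G/d$ has the required expansions, by the construction of the $J_{K,\zeta}$.

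It remains to show that $j$ lies in $Z_f\ot\mathcal R_K$. Let $u$ be a large power of the product of the $D_\zeta$ over the roots of $f$. By Theorem \ref{thm:loop}, the expansions of $uj$ have Laurent polynomial coefficients. So $Muj\in Z_f[x^{\pm1}]$ for some positive integer $M$, and
\[
d\cdot(Muj)=MuG\equiv0\pmod M.
\]
The coefficients of $d$ sum to $1$. By McCoy's theorem, $d$ is therefore not a zero divisor in $(Z_f/M)[x^{\pm1}]$. Hence $Muj\equiv0\pmod M$, and so $uj\in Z_f[x^{\pm1}]$.
\end{proof}

For $\mathfrak{gl}(m|n)$ with its standard form, all of the $N_\alpha$ with $\alpha$ even are equal to $N=\operatorname{ord}(\zeta^2)$. So $D_\zeta$ is obtained from $D_1$ by the substitution $x\mapsto x^N$. This is the shape of the denominators in the Habiro ring of \cite{GW}, whose quantum parameter is our $q^2$. When several root lengths occur, the exponents in \eqref{eq:D} depend on the root.

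\subsection{An example: $\mathfrak{gl}(2|1)$}\label{sect:example}

Take both simple roots to be odd, with $(\alpha_1,\alpha_2)=1$. Then $\Phi_\infty=\{\alpha_1+\alpha_2\}$ and $D_\zeta=\Delta_K((x_1x_2)^N)$, where $N=\operatorname{ord}(\zeta^2)$. At $\zeta=1$, Theorem \ref{thm:loop} reads
\[
J_{K,1}=\frac{\Delta_K(x_1)\Delta_K(x_2)}{\Delta_K(x_1x_2)}+O(q-1).
\]

Suppose $N>1$. Then $\B_\zeta$ has dimension $4N$, by its Hilbert series. It contains the rank two Nichols algebra with vertex labels $-1$ and edge label $\zeta^2$. This algebra also has dimension $4N$, so the two agree. Up to conventions, $\Theta_{K,\zeta}$ is therefore the polynomial $\Lambda_\omega$ of \cite{GK}, at $\omega=\zeta^2$. The typical families of Remark \ref{rem:typical}, where $x_1x_2=q^{-2n}$, give the polynomials $V_n$ of \cite{GK}.

Specializing the $V_n$ recovers $J_K(\lambda;q)$ for all colors with $(\lambda,\alpha_1+\alpha_2)$ a positive integer. These colors are Zariski dense and closed under positive multiples, so they suffice for the uniqueness argument in Theorem \ref{thm:loop}. Setting $x_1x_2=1$ in the leading term at $\zeta=1$ gives $\Delta_K(x_1)^2$. So the $V_n$ determine $\Delta_K$, and hence each $D_\zeta$ and each $\Lambda_\omega$. The converse holds as in Corollary \ref{cor:dual}. Thus the families $\{V_n\}$ and $\{\Lambda_\omega\}$ determine one another.

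\end{document}
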